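\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Self-embeddings of models of arithmetic; a short proof of the fixed point theorem for small submodels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be a proper cut of a countable model $\M$ of $\I\Sigma_1$, and let $\M_0$ be an $I$-small $\Sigma_1$-elementary submodel of $\M$. A theorem of Bahrami states that $M_0$ is the fixed point set of a proper initial self-embedding of $\M$ exactly when $I$ is strong. We give a short proof that uses only textbook properties of $\I\Sigma_1$. The embedding comes from a single back-and-forth construction, in which strongness serves only to separate two sets indexed by $I$ with a coded set.
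\end{abstract}

\section{Introduction}

Friedman \cite{fr} discovered that a countable nonstandard model of $\pa$ is always isomorphic to one of its proper initial segments. The question of which points such an isomorphism can fix has a precedent in the theory of automorphisms. Kaye, Kossak and Kotlarski \cite{kkk} showed that a countable recursively saturated model of $\pa$ has an automorphism moving all undefinable elements iff its standard cut is strong. The following generalization, which goes back to Schmerl, was proved in \cite{en}. ($I$-small sets are defined in Section 3.)

\begin{theorem}[Enayat]
If $I$ is a strong cut of a countable recursively saturated $\M\models\pa$, then every $I$-small elementary submodel of $\M$ is the fixed point set of an automorphism of $\M$.
\end{theorem}

For initial self-embeddings of models of $\I\Sigma_1$, Bahrami and Enayat \cite{be} treated the two cases where the fixed point set is a cut or is the set of $\Sigma_1$-definable elements. The main result of \cite{b} covers both:

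\begin{theorem}[Bahrami {\cite[Cor.~3.5]{b}}]\label{main}
Let $\M$ be a countable nonstandard model of $\I\Sigma_1$, $I$ a proper cut of $\M$, and $\M_0$ an $I$-small $\Sigma_1$-elementary submodel of $\M$. Then $I$ is strong in $\M$ iff $M_0=\fix(j)$ for some proper initial self-embedding $j$ of $\M$.
\end{theorem}

The core of the proof in \cite{b} is a finite satisfiability claim. It is established by taking a counterexample with the least number of Skolem functions, building a series of auxiliary definable functions, and applying the pigeonhole principle. The construction takes place in an initial segment of $\M$, and is carried over to $\M$ by an embedding theorem from \cite{be}. It also uses the characterization of strong cuts by $\mathrm{ACA}_0$, and the case $M_0=I$ is quoted from \cite{be}.

In Section 3 we prove Theorem \ref{main} without any of these ingredients. We work with partial embeddings $p$ defined on $\Sigma_1$-Skolem hulls over $M_0$. An injective extension of $p$ has no new fixed point inside $\ran(p)$, so it is enough to keep the fixed points of the extension inside $\ran(p)$. Strongness allows us to replace $\ran(p)$ by a coded set, which makes this requirement $\Pi_1$. By overspill it then suffices to meet the requirement for the first $s$ Skolem functions, for each $s\in I$. This is done by choosing witnesses in the domain of $p$ and applying $p$ to them. Section 4 deduces the version for initial segments of $\M$.

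Several ideas are borrowed. The back-and-forth scheme, with its condition $\mathrm{P}$, is that of \cite{be} and \cite{b}, and the plan of never creating a fixed point is from \cite{kkk}. Controlling the intersection of two hulls is the method of Duby \cite{du} for automorphisms of arithmetically saturated structures, where it rests on P.~M.~Neumann's separation theorem; see Schmerl's account \cite[Lemmas 2.1 and 2.2]{sch}. Choosing witnesses inside a hull is the familiar argument behind heirs and coheirs, and it is used in a related way in \cite[Lemma 2.8]{sch}. Our contribution is to arrange the construction so that this argument settles both stages, although only $\Sigma_1$-formulas are preserved and only in one direction.

\section{Preliminaries}

Throughout, $\M$ is a nonstandard model of $\I\Sigma_1$ with universe $M$, and definability allows parameters unless they are specified. The facts listed here can be found in \cite[Chs.~I and IV]{hp}.

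\begin{itemize}
\item A set is \textit{coded} if it is the set of positions of the digit $1$ in the binary expansion of an element of $M$, its \textit{code}. Inside a formula, a coded set stands for its code. We write $\langle x,y\rangle$ for the Cantor pair, so that $x,y\le\langle x,y\rangle$, and $(a)_i$ for the $i$-th term of the sequence $a$. Membership, pairing and the relation $(a)_i=y$ are $\Delta_0$. The cardinality of a coded set is a $\Sigma_1$-function of its code.

\item $\M$ satisfies $\Sigma_1$-collection, so the classes $\Sigma_1$ and $\Pi_1$ are closed under bounded quantification. Bounded $\Sigma_1$-definable sets are coded. If $g$ is a partial $\Sigma_1$-function and $d\in M$, then the restriction of $g$ to $\{i:i<d\}$ has a coded graph and a coded range, and there is $h\in M$ with $(h)_i=g(i)$ whenever $i<d$ and $g(i)$ is defined.

\item A \textit{cut} is a nonempty initial segment with no largest element. By \textit{overspill}, a $\Sigma_1$- or $\Pi_1$-formula that holds throughout a proper cut $I$ also holds of some element above $I$. A proper cut $I$ is \textit{strong} if for every coded function $F$ defined on all of $I$ there is $e>I$ such that, for $i\in I$, we have $F(i)\in I$ iff $F(i)<e$. Any smaller $e>I$ then works as well.

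\item A self-embedding $j$ is \textit{initial} if its range is an initial segment, and \textit{proper} if it is not onto. An initial self-embedding preserves $\Delta_0$-formulas, and hence commutes with functions that are $\Sigma_1$-definable without parameters. For any map $p$ we put $\fix(p):=\{x:p(x)=x\}$.

\item For $\M_0\prec_{\Sigma_1}\M$, let $M_0[\bar u]$ be the set of elements that are $\Sigma_1$-definable from $\bar u$ and members of $M_0$. It is a $\Sigma_1$-elementary submodel of $\M$. Both $M_0$ and $M_0[\bar u]$ are closed under the partial functions that are $\Sigma_1$-definable from their elements.

\item \textbf{Convention.} The satisfaction predicate for $\Sigma_1$-formulas provides a $\Delta_0$-formula $T$ such that each $\Sigma_1$-formula $\varphi(x,y,t)$ is equivalent in $\M$ to $\exists z\,T(\langle n,t\rangle,x,y,z)$ for some standard $n$. For $r,x\in M$, the least pair $\langle y,z\rangle$ satisfying $T(r,x,y,z)$, if there is one, is called the \textit{computation} of $f_r(x)$, and we then put $f_r(x):=y$. We abbreviate $f_r(\langle u,x\rangle)$ to $f_r(u,x)$.

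The $\Sigma_1$-formula $[f_r(x)\dn]$ says that the computation exists, and the $\Delta_0$-formula $[f_r(x)\dn]^{<w}$ says that it exists and is less than $w$. The relation $f_r(x)=y$ is $\Sigma_1$, and its conjunction with $[f_r(x)\dn]^{<w}$ is $\Delta_0$ and implies $y<w$. If $\M_0\prec_{\Sigma_1}\M$, then every partial function that is $\Sigma_1$-definable with parameters in $M_0$ is $f_r$ for some $r\in M_0$, and
\[
M_0[u]=\{f_r(u):\ r\in M_0\text{ and }[f_r(u)\dn]\}.
\]
\end{itemize}

\section{$I$-small submodels and fixed points}

\begin{dfn}
Let $I$ be a proper cut of $\M$. A set $X\subseteq M$ is \textit{$I$-small} if $X=\{(a)_i:i\in I\}$ for some $a\in M$ whose terms $(a)_i$, $i\in I$, are pairwise distinct. More generally, we call $X$ \textit{$I$-listed} if it is the image of $I$ under a partial $\Sigma_1$-function.
\end{dfn}

The image of an $I$-listed set under a partial $\Sigma_1$-function is again $I$-listed. The construction uses strongness only through the next lemma.

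\begin{lem}\label{sep}
If $I$ is strong and $X,Y$ are $I$-listed, then there is a coded set $C\supseteq Y$ such that $C\cap X\subseteq Y$.
\end{lem}
\begin{proof}
Write $X=g(I)$ and $Y=h(I)$, and fix $d>I$. For $i<d$, let $F(i)$ be the least $l<d$ such that $g(i)$ and $h(l)$ are defined and equal, and let $F(i):=d$ if there is no such $l$. This function is coded. Take $e$ as in the definition of a strong cut, with $I<e\le d$, and put $C:=\{h(l):l<e\}\supseteq Y$. If $i\in I$ and $g(i)\in C$, then $F(i)<e$. Hence $F(i)\in I$, and $g(i)\in Y$.
\end{proof}

As a first application we obtain a quick proof of \cite[Lemma 3.3]{b}.

\begin{lem}\label{code}
Suppose $I$ is strong, $\M_0\prec_{\Sigma_1}\M$, $M_0=\{(a)_i:i\in I\}$, and $s\in I$. Then the code of any coded set $D\subseteq\{(a)_i:i<s\}$ belongs to $M_0$.
\end{lem}
\begin{proof}
Let $g(i)$ be the code of $D\cap\{(a)_l:l<i\}$. Then $g(0)=0$, and $g(i+1)$ is either $g(i)$ or $g(i)+2^{(a)_i}$. So for $i\in I$, if $g(i)\in M_0$ then $g(i+1)\in M_0$. By Lemma \ref{sep} with $X=g(I)$ and $Y=M_0$, the condition $g(i)\in M_0$ is equivalent on $I$ to a $\Sigma_1$-condition $g(i)\in C$. Induction up to $s$ gives $g(s)\in M_0$.
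\end{proof}

The next lemma describes the partial embeddings that we use.

\begin{lem}\label{map}
Suppose $\M_0\prec_{\Sigma_1}\M$, and $u,v,b\in M$ satisfy
\[
\mathrm{P}(u,v):\qquad [f_r(u)\dn]\rightarrow[f_r(v)\dn]^{<b}\quad\text{for all }r\in M_0.
\]
Then $f_r(u)\mapsto f_r(v)$, for $r\in M_0$, defines an injective map $p=p_{u,v}$ on $M_0[u]$ that preserves $\Delta_0$-formulas, fixes $M_0$ pointwise, sends $u$ to $v$, and has all its values below $b$. Moreover, if $r\in M_0$, $x\in M_0[u]$ and $[f_r(x)\dn]$, then
\begin{equation}\tag{$*$}
[f_r(p(x))\dn]^{<b}\quad\text{and}\quad f_r(p(x))=p(f_r(x)).
\end{equation}
\end{lem}
\begin{proof}
A $\Sigma_1$-formula with parameters in $M_0$ defines the domain of some $f_r$ with $r\in M_0$. So if it holds of $u$, it holds of $v$. Apply this to the formula ``$f_{r_1}(x),\dots,f_{r_n}(x)$ are defined and satisfy $\delta$'', where $\delta$ is $\Delta_0$. It follows that $p$ is well defined, is injective, and preserves $\Delta_0$-formulas. Constant functions and the identity function show that $p$ fixes $M_0$ and sends $u$ to $v$, and the bound $b$ comes from $\mathrm{P}(u,v)$. Finally, the computation $w$ of $f_r(x)$ lies in $M_0[u]$. Being the computation, with a given value, is a $\Delta_0$-property. Hence $p(w)<b$ is the computation of $f_r(p(x))$, with value $p(f_r(x))$.
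\end{proof}

We can now construct the embedding.

\begin{theorem}\label{exist}
Suppose $\M$ is countable, $I$ is a strong cut of $\M$, $\M_0\prec_{\Sigma_1}\M$, and $M_0=\{(a)_i:i\in I\}$. Then for every $b>M_0$ there is an initial self-embedding $j$ of $\M$ with $j(M)<b$ and $\fix(j)=M_0$.
\end{theorem}
\begin{proof}
Call $(u,v)$ \textit{good} if $\mathrm{P}(u,v)$ holds and $\fix(p_{u,v})=M_0$. The pair $(0,0)$ is good, because for $r\in M_0$ the computation of $f_r(0)$, if it exists, lies in $M_0$.

Let $(u,v)$ be good, let $p:=p_{u,v}$, and let $c\in M$. We show how to add $c$ to the domain of $p$ and, if $c\le v$, how to add it to the range. The sets $\ran(p)$ and $M_0[u,v,c]$ are images of $M_0$ under partial $\Sigma_1$-functions, so they are $I$-listed. By Lemma \ref{sep} there is a coded set $C$ with
\[
\ran(p)\subseteq C\qquad\text{and}\qquad C\cap M_0[u,v,c]\subseteq\ran(p).
\]
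Let $\theta(r,x,y)$ be the $\Pi_1$-formula
\[
\forall z\,\Bigl(f_r(u,x)=z\ \rightarrow\ \bigl([f_r(v,y)\dn]^{<b}\wedge(f_r(v,y)=z\rightarrow z\in C)\bigr)\Bigr).
\]

\textit{Claim. If $\theta(r,m,n)$ holds for all $r\in M_0$, and $c\in\{m,n\}$, then $(\langle u,m\rangle,\langle v,n\rangle)$ is good, and its map extends $p$ and sends $m$ to $n$.}

Indeed, this pair satisfies $\mathrm{P}$. Its map $q$ sends $u$ to $v$ and $m$ to $n$, so it extends $p$ by $(*)$. A fixed point of $q$ has the form $z=f_r(u,m)=f_r(v,n)$ with $r\in M_0$. It lies in $C$ by $\theta$, and in $M_0[u,v,c]$ because $c\in\{m,n\}$. Thus $z=p(z')$ for some $z'$. Now $q(z')=z=q(z)$, so $z'=z$ and $z\in\fix(p)=M_0$. This proves the claim.

In the two stages below, $R_s$ denotes the coded set $\{(a)_i:i<s\}$.

\medskip
\textbf{`Forth' stage.} We want $n$ such that $\theta(r,c,n)$ holds for all $r\in M_0$. By $\Pi_1$-overspill it suffices to show, for each $s\in I$, that
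\[
\exists y<b\ \forall r\in R_s\ \theta(r,c,y).
\]
Put $D:=\{r\in R_s:[f_r(u,c)\dn]\}$. By Lemma \ref{code} its code is in $M_0$. The $\Sigma_1$-formula $\forall r\in D\,[f_r(u,x)\dn]$ is satisfied by $x=c$, and therefore by some $x\in M_0[u]$. Let $y:=p(x)<b$. For $r\in D$, $(*)$ gives $[f_r(v,y)\dn]^{<b}$ and $f_r(v,y)\in\ran(p)\subseteq C$, so $\theta(r,c,y)$ holds. For $r\in R_s\setminus D$ it holds vacuously.

\medskip
\textbf{`Back' stage.} Assume $c\le v$. We want $m$ such that $\theta(r,m,c)$ holds for all $r\in M_0$. By $\Pi_1$-overspill it suffices to show, for each $s\in I$, that
\[
\exists x\le u\ \forall r\in R_s\ \theta(r,x,c).
\]
Suppose this fails for some $s\in I$, and put
\[
A:=\{r\in R_s:\neg[f_r(v,c)\dn]^{<b}\},\qquad B:=\{r\in R_s\setminus A:f_r(v,c)\notin C\}.
\]
By Lemma \ref{code} both codes are in $M_0$. Choose $h$ with $(h)_r=f_r(v,c)$ for $r\in B$. If $r\in R_s$ and $\theta(r,x,c)$ fails, then $f_r(u,x)$ is defined, and either $r\in A$, or $r\in B$ and $f_r(u,x)=(h)_r$. So by collection there is $w$ such that the following $\Delta_0$-formula $\psi(u,w,h)$ holds:
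\[
\forall x\le u\ \exists r\in A\cup B\ \Bigl([f_r(u,x)\dn]^{<w}\wedge\bigl(r\in B\rightarrow f_r(u,x)=(h)_r\bigr)\Bigr).
\]
Since $M_0[u]$ is $\Sigma_1$-elementary, $\psi(u,w',h')$ holds for some $w',h'\in M_0[u]$. Applying $p$, which fixes the codes of $A$ and $B$, we get $\psi(v,p(w'),p(h'))$. Take $x=c$ in this formula, and let $r$ be the resulting element of $A\cup B$. As $p(w')<b$, we have $r\notin A$. Hence $r\in B\subseteq M_0$, and
\[
f_r(v,c)=(p(h'))_r=p((h')_r)\in\ran(p)\subseteq C.
\]
This contradicts $r\in B$.

\medskip
To finish, enumerate $M$ so that each element occurs infinitely often, and start from $(0,0)$. For each $c$ in turn, perform a `forth' stage, and then a `back' stage if $c$ is at most the current $v$. The union $j$ of the resulting maps is a self-embedding of $\M$ with $j(M)<b$ and $\fix(j)=M_0$. Once $c'$ has been treated, every later $v$ is at least $j(c')$. So every $c\le j(c')$ eventually enters the range, and $j$ is initial.
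\end{proof}

For the converse we compare a sequence with its image under $j$, as is done in \cite[Thm.~5.1]{be} when $\fix(j)$ is a cut. Neither countability nor the preceding lemmas are needed.\footnote{The argument for this direction in \cite{b} appeals to \cite[Lemma 3.3]{b}, whose hypotheses include the strongness of $I$. The proof given here avoids that appeal.}

\begin{theorem}\label{conv}
Suppose $I$ is a proper cut of $\M$, and $j$ is an initial self-embedding of $\M$ such that $\fix(j)$ is $I$-small. Then $I$ is strong.
\end{theorem}
\begin{proof}
Write $\fix(j)=\{(a)_i:i\in I\}$ without repetitions. We first check that $j$ fixes every $s\in I$. Let $x$ be the code of $\{(a)_i:i<s\}$. The members of $j(x)$ are less than $j(x)$, so they lie in the range of $j$. They are therefore exactly the images of the members of $x$, and these are all fixed. Thus $j(x)=x$, and so $j$ fixes the cardinality $s$ of $x$.

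By overspill there is $d>I$ such that the terms $(a)_l$, $l\le d$, are distinct. For $l\le d$, then, $(a)_l\in\fix(j)$ iff $l\in I$. Let $F$ be a coded function defined on $I$, extended by the value $0$ outside its domain. Choose $c$ with $(c)_i=(a)_{\min(F(i),d)}$ for $i<d$. For $i\in I$ we have $j((c)_i)=(j(c))_i$, and hence
\[
F(i)\in I\iff(c)_i\in\fix(j)\iff(j(c))_i=(c)_i.
\]
Consequently the formula $\forall i<s\,\bigl((j(c))_i\ne(c)_i\rightarrow F(i)\ge s\bigr)$ holds for all $s\in I$. By overspill it holds for some $s=e>I$. Then $F(i)\in I$ iff $F(i)<e$, for all $i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An $I$-small set is contained in a coded set, so there is $b>M_0$. If $I$ is strong, apply Theorem \ref{exist}; the embedding is proper because it omits $b$. The converse is Theorem \ref{conv}.
\end{proof}

\section{Initial segments}

Since the bound $b$ in Theorem \ref{exist} is arbitrary, the result passes to initial segments by restriction.

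\begin{cor}\label{seg}
Under the hypotheses of Theorem \ref{exist}, let $H\supseteq M_0$ be a submodel of $\M$ that is an initial segment. Then $H$ has a proper initial self-embedding with fixed point set $M_0$ iff $M_0$ is not cofinal in $H$.
\end{cor}
\begin{proof}
If $b\in H$ is above $M_0$, restrict to $H$ the embedding given by Theorem \ref{exist}. If $M_0$ is cofinal in $H$, then no proper initial segment of $H$ contains $M_0$.
\end{proof}

\begin{rem}
Let $\mathrm{H}^1(\M;M_0)$ be the least initial segment that contains $M_0$ and is closed under the partial functions that are $\Sigma_1$-definable without parameters. The intermediate result \cite[Thm.~3.4]{b} asserts the existence of such an embedding for $H=\mathrm{H}^1(\M;M_0)$ whenever $M_0\ne I$. Its proof takes a code for $M_0$ inside $H$, so it presupposes that $M_0$ is not cofinal in $H$. With that assumption it is a case of Corollary \ref{seg}.

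The assumption cannot be dropped. Let $\M\models\pa$ be countable and recursively saturated, with $\mathbb{N}$ strong and with nonstandard definable elements, and let $M_0$ be the set of definable elements. Then $M_0$ is $\mathbb{N}$-small and $M_0\neq\mathbb{N}$. The values of a parameter-free definable function on arguments below an element of $M_0$ have a bound in $M_0$, so $M_0$ is cofinal in $\mathrm{H}^1(\M;M_0)$. Theorem \ref{main} is not affected.
\end{rem}

\end{document}
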